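# Sharp thresholds for stochastic integrals driven by moving averages and correlated continuous-time random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Søjmark and Wunderlich gave sufficient conditions for the $M_1$ convergence of stochastic integrals driven by heavy-tailed moving averages and correlated continuous-time random walks (CTRWs). We give a necessary and sufficient condition. From it we obtain the exact thresholds for how fast, how rough and how well informed the integrands may be. For jump index $1<\alpha\le2$ and waiting-time index $\beta<1$, the known Lipschitz bound $n^\gamma$, $\gamma<\beta/\alpha$, improves to $O(n^{1/\alpha})$, and this is optimal. We also identify the limits of stochastic differential equations driven by these processes without any delay.

## 1. Setting and previous results

### The model

Let $(\theta_k)_{k\in\mathbb Z}$ be i.i.d. in $\mathbb R^d$ with $k^{-1/\alpha}(\theta_1+\dots+\theta_k)\Rightarrow Z_1$. Here $Z$ is a non-deterministic strictly $\alpha$-stable Lévy process and $0<\alpha\le2$. The *filter* $(c_j)_{j\ge0}$ satisfies
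$$c_j\ge0,\qquad \sum_j c_j=1,\qquad \sum_j c_j^{\alpha\wedge1}<\infty .$$
Taking the sum to be one is only a normalisation. Put $\bar c_j=\sum_{l>j}c_l$.

The *clock* has ticks $\tau_k=(W_1+\dots+W_k)/n$, and $N_t=\max\{k:\tau_k\le t\}$. There are two cases.

* *Moving average (MA):* $W_k=1$ and $\beta=1$.
* *CTRW:* the $W_k$ are positive, i.i.d. and independent of $(\theta_k)$, with $\mathbb P(W_1>x)\sim cx^{-\beta}$, $c>0$, $0<\beta<1$.

Set $m=n^\beta$, $\xi_k=m^{-1/\alpha}\theta_k$, $\zeta_k=\sum_jc_j\xi_{k-j}$, and
$$X^n_t=\sum_{k=1}^{N_t}\zeta_k,\qquad S^n_t=\sum_{k=1}^{N_t}\xi_k,\qquad E^n_t=N_t/m .$$
It is classical that $(E^n,S^n)\Rightarrow(E,X)$ in $J_1$, with $X=Z\circ E$ [SH, Wh]. Here $E_t=t$ for MAs, and for CTRWs $E$ is an inverse $\beta$-stable subordinator independent of $Z$. The process $E$ is continuous, $E_1>0$, and $X$ has no fixed discontinuities. Throughout, $M_1$ is the strong $M_1$ topology and $\|x\|_T=\sup_{t\le T}|x_t|$.

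Let $(\mathcal F_k)_{k\in\mathbb Z}$ be a filtration, possibly depending on $n$. We assume that every $\mathcal F_k$ contains the clock, and that $\theta_k$ is $\mathcal F_k$-measurable and independent of $\mathcal F_{k-1}$. *Adapted* means adapted to $(\mathcal F_{N_t})_{t\ge0}$. This includes the filtrations used in [SW1].

For an adapted càdlàg matrix-valued process $H^n$, put $h_k=H^n_{\tau_k-}$ for $k\ge1$ and $h_k=0$ for $k\le0$. Then $h_k$ is $\mathcal F_{k-1}$-measurable. Write
$$I^n_t=\int_0^tH^n_{s-}\,dX^n_s=\sum_{k=1}^{N_t}h_k\zeta_k,\qquad D_k=|h_{k+1}-h_k|\quad(k\ge1).$$
The problem is to decide when
$$(H^n,X^n)\Rightarrow(H,X)\quad\text{in }M_1\times M_1\tag{H}$$
implies, with $I=\int_0^\cdot H_{s-}\,dX_s$,
$$\big(H^n,(X^n,I^n)\big)\Rightarrow\big(H,(X,I)\big)\quad\text{in }M_1\times M_1.\tag{C}$$

A family $U^{n,r}$ is *negligible* as $r\to\infty$ if $\lim_r\limsup_n\mathbb P(|U^{n,r}|>\delta)=0$ for all $\delta>0$. We use the same word for a parameter tending to $0$. The condition (AVCI) of [J, SW2] says that, for each matrix entry $(a,b)$ and each $T$,
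$$\sup\big\{|H^{n,ab}_s-H^{n,ab}_t|\wedge|X^{n,b}_t-X^{n,b}_u|:\ s<t<u\le(s+\delta)\wedge T\big\}$$
is negligible as $\delta\to0$.

### What was known

The $M_1$ convergence of $X^n$ is treated in [AT, MNX, LR]. The general theories of integral convergence [JMP, KP, J, SW2, Wu] need uniform control of the semimartingale decompositions of $X^n$. For $\alpha\ge1$ this control fails in general, and (H) need not imply (C), even when $H^n\to0$ uniformly [SW2].

To my knowledge, the best results for general integrands are those of Søjmark and Wunderlich [SW1]. They treat $c_0=1$ and, under (AVCI), the case $\alpha<1$. For $\alpha\ge1$ they assume $\sum_j\bar c_j^{\,\rho}<\infty$ for some $\rho<1$ and prove the following.

* **Theorem 5.2.** The integrals converge if $H^n$ has Lipschitz constant $O(n^\gamma)$ with $\gamma<\beta/\alpha$ and two AVCI conditions hold. For $\alpha>1$, the value $\rho=1$ is allowed here.
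* **Theorem 5.4.** The integrals converge if $h_k$ is suitably independent of all innovations of positive index that enter $\zeta_k$. For an infinite filter this means independence of $\theta_1,\dots,\theta_k$. The case $\alpha=1$ requires symmetry.
* **Theorem 6.2.** Solutions of differential equations converge for MAs with a finite filter and $\alpha>1$, provided the coefficients are bounded and have a fixed positive delay.

Phillips [Ph] found a quadratic-variation correction for the particular integral $\int X^n_-\,dX^n$. Non-Marcus jump rules appear in work of Chevyrev, Korepanov and Melbourne on deterministic fast–slow systems [CKM]. Their pathwise theory uses bounded vector fields of class $C^\gamma$ with $\gamma>\alpha$.

## 2. Results

Define
$$R^n_t=\sum_{k=1}^{N_t}\sum_{j\ge1}c_j(h_k-h_{k-j})\xi_{k-j}.$$

**Theorem 1 (exact criterion).** *Let $0<\alpha\le2$ and assume (H). Then $X$ is a semimartingale in the filtration of $(H,X)$, and*
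$$\big(H^n,(X^n,I^n-R^n)\big)\Rightarrow\big(H,(X,I)\big)\quad\text{in }M_1\times M_1 .$$
*Moreover, (C) holds if and only if $\|R^n\|_T\to0$ in probability for every $T$.*

No symmetry, AVCI or further condition on the filter is needed. Some of the explicit conditions below use
$$\sum_j\bar c_j^{\,\alpha}<\infty.\tag{BN}$$
For $c_j\asymp j^{-\kappa}$ this means $\kappa>1+1/\alpha$, whereas [SW1] needs $\kappa>2$. Let $\alpha'=\alpha/(\alpha-1)$ for $\alpha>1$ and $\alpha'=\infty$ otherwise. Put
$$\ell_n=n^{1/\alpha}\quad(1<\alpha\le2),\qquad \ell_n=n(\log n)^{-1/\beta}\quad(\alpha=1).$$

**Theorem 2 (three thresholds).** *Assume (H). Then (C) holds in each of the following cases.*

**(a) Speed.** *$1\le\alpha\le2$, (BN) holds, and the Lipschitz constant of $H^n$ on each $[0,T]$ is $O_P(\ell_n)$ for CTRWs, or $o_P(\ell_n)$ for MAs.*

**(b) Roughness.** *$1\le\alpha\le2$, (BN) and (AVCI) hold, and for some $0<p<\alpha'$ and all $T$,*
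$$\sum_{k<N_T}D_k^p=O_P(1).\tag{1}$$

**(c) Delay.** *$1<\alpha\le2$ and $h_k$ is $\mathcal F_{k-1-\rho_n}$-measurable, where the integers $\rho_n\ge0$ satisfy*
$$\sum_{j>\rho_n}c_j^\alpha=O(m^{1-\alpha}).\tag{2}$$

Part (a) contains [SW1, Theorem 5.2]. It raises the exponent from $\beta/\alpha$ to $1/\alpha$, settles the endpoint, weakens the filter condition, and removes both AVCI assumptions.

Part (c) is a quantitative counterpart of [SW1, Theorem 5.4]. It lets the integrand depend on the driving noise even when the filter is infinite. A delay of order $\log m$ ticks suffices for an exponentially decaying filter. Order $m^{(\alpha-1)/(\kappa\alpha-1)}$ suffices for $c_j\asymp j^{-\kappa}$, for any $\kappa>1$.

**Theorem 3 (optimality).** *Let $d=1$ and fix any innovation law and clock as above. In each case below there are adapted $H^n$ with the stated property such that $\|H^n\|_T\to0$ in probability for every $T$, but $I^n_1$ does not tend to $0$ in probability. Thus (H) and (AVCI) hold and (C) fails.*

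*In (a) and (b), the filter is any filter that satisfies (BN) and has at least two positive coefficients. In these two cases $H^n$ is adapted to the natural filtration of $(X^n,N)$.*

**(a)** *$1\le\alpha\le2$, and $H^n$ is $L_n$-Lipschitz, for any given positive sequence $L_n$ that is not $O(\ell_n)$ (CTRW), respectively not $o(\ell_n)$ (MA).*

**(b)** *$1<\alpha\le2$, and (1) holds with $p=\alpha'$.*

**(c)** *$1<\alpha\le2$, and $h_k$ is $\mathcal F_{k-1-\rho_n}$-measurable, for any given $\rho_n$ violating (2).*

### Equations without delay

Let $Y^n$ be an adapted vector-valued solution of
$$Y^n_t=Y_0+\int_0^tb(Y^n_s)\,ds+\int_0^ta(Y^n_{s-})\,dE^n_s+\int_0^t\sigma(Y^n_{s-})\,dX^n_s ,$$
with $Y_0$ deterministic. Time and $E^n$ may be included among the coordinates of $Y^n$. Assume that $a,b$ are continuous with linear growth. Assume also that, for some $\eta\in(0,1]$ with $\eta>\alpha-1$,
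$$|\sigma(y)-\sigma(y')|\le C|y-y'|^\eta(1+|y|+|y'|)^{1-\eta}.\tag{3}$$
This covers all globally Lipschitz and all globally $\eta$-Hölder functions, and it implies linear growth. Define
$$\Phi_0(y,z)=y,\qquad\Phi_{j+1}=\Phi_j+c_j\sigma(\Phi_j)z,\qquad\Psi(y,z)=\sum_jc_j\big(\sigma(\Phi_j(y,z))-\sigma(y)\big)z .$$

**Theorem 4.** *Let $0<\alpha<2$ and assume (BN). Every subsequence has a further subsequence along which $(E^n,X^n,Y^n)$ converges in finite-dimensional distributions to a càdlàg process $(E,X,Y)$. The process $X$ is a semimartingale in the filtration of this triple, and*
$$Y_t=Y_0+\int_0^tb(Y_s)\,ds+\int_0^ta(Y_s)\,dE_s+\int_0^t\sigma(Y_{s-})\,dX_s+\sum_{s\le t}\Psi(Y_{s-},\Delta X_s).\tag{4}$$
*If $\sigma=f\sigma_0$ with $f\ge0$ scalar and $\sigma_0$ a constant matrix, then also $Y^n\Rightarrow Y$ in $M_1$. If (4) has uniqueness in law, the whole sequence converges.*

Uniqueness holds, for example, when $a,b$ are Lipschitz and $\sigma$ is affine. Then $\Psi$ is affine in $y$, so (4) is a Lipschitz equation driven by finitely many semimartingales [Pr, Theorem V.7].

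For $\sigma(y)=y$, a jump $z$ multiplies $Y$ by $\prod_j(1+c_jz)$. The Itô rule gives $1+z$ and the Marcus rule gives $e^z$. So the limit depends on the filter, although $X$ does not.

Some restriction is needed for $M_1$ convergence. Take $\sigma(y)=y$, $a=b=0$, $c_0=c_1=\frac12$ and $Y_0>0$. The limit is positive and locally bounded away from zero. Yet an innovation $\xi_i<-3$ changes the sign of $Y^n$ with high probability.

We do not treat clocks that depend on the innovations, and we do not claim uniqueness for (4) under (3) alone.

## 3. Tools

Constants $C,c>0$ may change from line to line. Since $N_T/m=O_P(1)$, we may restrict to the event $\{N_T\le Km\}$ at the cost of an arbitrarily small probability. We often do so without comment.

The classical convergence criteria for triangular arrays give, for all $x>0$,
$$m\mathbb P(|\xi_1|>x)\le Cx^{-\alpha},\quad m\big|\mathbb E\xi_1\mathbf 1_{|\xi_1|\le x}\big|\le Cx^{1-\alpha},\quad m\mathbb E|\xi_1|^2\mathbf 1_{|\xi_1|\le x}\le Cx^{2-\alpha}.\tag{5}$$
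The middle bound holds also for $\alpha=1$, because the sums converge without centring.

The first lemma is a discrete form of the weak-type inequality for stable integrals (see [RW]).

**Lemma 1.** *Let $g_i$, $i\ge i_0$, be $\mathcal F_{i-1}$-measurable matrices. For $x,\lambda>0$,*
$$\mathbb P\Big(\sup_k\Big|\sum_{i=i_0}^kg_i\xi_i\Big|>x\Big)\le C\lambda x^{-\alpha}+\mathbb P\Big(\frac1m\sum_i|g_i|^\alpha>\lambda\Big).$$

*Proof.* By predictable stopping, assume $m^{-1}\sum|g_i|^\alpha\le\lambda$. Replace $\xi_i$ by $\xi_i\mathbf 1_{|g_i||\xi_i|\le x}$. By (5), this changes some term with probability at most $C\lambda x^{-\alpha}$. The norms of the conditional means of the new terms sum to at most $C\lambda x^{1-\alpha}$. Their conditional variances sum to at most $C\lambda x^{2-\alpha}$. If $C\lambda x^{-\alpha}\le\frac12$, apply Doob's inequality. Otherwise the claim is trivial after enlarging $C$. ∎

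Say that variables $U_k$ have *tail constant* $\kappa$ if $\mathbb P(|U_k|>x)\le\kappa m^{-1}x^{-\alpha}$ for all $k$ and $x$. Let $(v_j)\in\ell^\alpha$ be deterministic. Lemma 1, applied to the innovations in reverse order, shows that $\sum_jv_j\xi_{k-j}$ converges and has tail constant $C\sum|v_j|^\alpha$.

For $\alpha\ge1$ put $\mu_n=\ell_n^{-\beta}$. Thus $\mu_n=m^{-1/\alpha}$ if $\alpha>1$, and $\mu_n\asymp m^{-1}\log m$ if $\alpha=1$. For a fixed tail constant $\kappa$, any $q>\alpha$ and large $n$, a union bound and integration of the tail give
$$\begin{aligned}&\mathbb P\big(\max_{0\le k\le Km}|U_k|>x\big)\le(K+1)\kappa x^{-\alpha},&&m\mathbb E(|U_k|\wedge\varepsilon)^q\le C\kappa\varepsilon^{q-\alpha},\\&m\mathbb E(|U_k|\wedge1)^\alpha\le2\kappa\log m,&&\mathbb E(|U_k|\wedge1)\le C\kappa^{1/\alpha}\mu_n\quad(\alpha\ge1).\end{aligned}\tag{6}$$
In particular $\sum_{k=1}^{N_T}|U_k|^q=O_P(1)$.

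Given $T$ and $\varepsilon$, call $i\in\{1,\dots,N_T\}$ *large* if $|\xi_i|>\varepsilon$.

**Lemma 2.** *Fix $T,\varepsilon,r$. There are $O_P(1)$ large indices. With probability tending to one, they are more than $r$ apart from each other, from $0$ and from $N_T$. Uniformly over large $i$,*
$$\tau_{i+r}-\tau_i=O_P(1/n),\qquad\xi_{i+j}=o_P(1)\ \ (0<|j|\le r),\qquad\zeta_{i+j}=c_j\xi_i+o_P(1)\ \ (0\le j\le r).$$

*Proof.* The first claim follows from (5). If each event $B_i$ is independent of $\xi_i$, then
$$\mathbb P(B_i\text{ occurs for some large }i)\le\mathbb P(N_T>Km)+C\varepsilon^{-\alpha}m^{-1}\sum_{1\le i\le Km}\mathbb P(B_i).$$
Apply this to $\{i\le r\text{ or }|N_T-i|\le r\}$, to $\{W_{i+1}+\dots+W_{i+r}>x\}$, to $\{|\xi_{i+j}|>\delta\}$ and to $\{|\zeta_{i+j}-c_j\xi_i|>\delta\}$. ∎

**Lemma 3.** *Let $v_i$, $i\ge1$, be random vectors with $|v_i|\le B_n|\xi_i|$ for $i\le N_T$, where $B_n=O_P(1)$. Let $\lambda_{i,j}\ge0$, $0\le j\le r$, be random weights with $\sum_j\lambda_{i,j}=1$. Put*
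$$w_k=\sum_{i\le k}v_i,\qquad w'_k=\sum_{i+j\le k}\lambda_{i,j}v_i .$$
*Then the $M_1$ distance on $[0,T]$ between $w_{N_\cdot}$ and $w'_{N_\cdot}$ tends to $0$ in probability.*

*Proof.* Work on the event of Lemma 2, with $r+1$ in place of $r$. Outside the blocks $\{i,\dots,i+r\}$ with $i$ large, put $u_k=u_k'=w_k$. On such a block, put
$$u_{i+l}=w_i,\qquad u'_{i+l}=w_{i-1}+(\lambda_{i,0}+\dots+\lambda_{i,l})v_i .$$
Then $|u_k-w_k|+|u'_k-w'_k|\le3r\varepsilon B_n$ for $k\le N_T$.

The paths $u_{N_\cdot}$ and $u'_{N_\cdot}$ agree outside the intervals $[\tau_i,\tau_{i+r}]$. On each such interval, both completed graphs traverse the segment from $w_{i-1}$ to $w_i$ monotonically. So their $M_1$ distance is at most $\max_{i\text{ large}}(\tau_{i+r}-\tau_i)=o_P(1)$. Let $\varepsilon\to0$. ∎

By (5), $S^n$ is the sum of a local martingale with jumps bounded by $2$ and a process of tight total variation. Hence [JMP], in the form [SW2, Proposition 2.5], gives the following.

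**(S)** *If $G^n$ are adapted and càdlàg, and $(G^n,S^n)$ converges to a càdlàg pair $(G,X)$ in finite-dimensional distributions on a dense set, then $X$ is a semimartingale in the filtration of $(G,X)$.*

Let $\mathcal N^T_\varepsilon(x)$ be the largest number of non-overlapping intervals $[s,t]\subset[0,T]$ with $|x_t-x_s|>\varepsilon$. Call $(H^n)$ *regular* if $\|H^n\|_T$ and $\mathcal N^T_\varepsilon(H^n)$ are $O_P(1)$ for all $T,\varepsilon$. Tightness in $M_1$ or $J_1$ implies regularity [SW2, §2.3]. Write
$$M_k=\sum_{i=1}^kh_i\xi_i\quad(M_k=0\text{ for }k\le0),\qquad M^n_t=M_{N_t}=\int_0^tH^n_{s-}\,dS^n_s .$$
The next lemma is the uncorrelated case of [SW1], in the joint form that we need.

**Lemma 4.** *Let $(H^n)$ be regular and let $\Xi^n$ be random elements of a Polish space. Suppose that $\Xi^n$, $S^n$ (in $J_1$) and the finite-dimensional distributions of $H^n$ on a dense set containing $0$ converge jointly to $(\Xi,X,H)$, with $H$ càdlàg. Then, jointly with these, $(S^n,M^n)\Rightarrow(X,\int H_-\,dX)$ in $J_1$. If $\Xi^n$ includes $E^n$, integrals of such integrands against $dt$ and $dE^n$ converge jointly as well.*

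*Proof.* Freeze $H^n$ at the left endpoints of a deterministic grid of mesh $\delta$ in the dense set, and call the result $H^{n,\delta}$. For $H^{n,\delta}$ the claim follows by continuous mapping, since $X$ does not jump at grid points. Counting the cells that contain an $\varepsilon$-increment gives
$$\int_0^T|H^n_{s-}-H^{n,\delta}_{s-}|^\alpha dE^n_s\le\varepsilon^\alpha E^n_T+(2\|H^n\|_T)^\alpha\mathcal N^T_\varepsilon(H^n)\sup_{t\le T}(E^n_{t+\delta}-E^n_t).$$
As $E$ is continuous, the left side is negligible as $\delta\to0$. By Lemma 1, so is $\|\int(H^n-H^{n,\delta})_-\,dS^n\|_T$.

By (S), the limiting Riemann sums converge to $\int H_-\,dX$ locally uniformly in probability. Conclude by the approximation theorem [Bi, Theorem 3.2]. For $dt$ and $dE^n$, use the same estimate with exponent $1$. ∎

Finally, define the truncated filter by $c^r_j=c_j$ for $j<r$, $c^r_r=c_r+\bar c_r$, and $c^r_j=0$ for $j>r$. It has sum one, and $\sum_j|c_j-c^r_j|=2\bar c_r$.

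## 4. Proof of Theorem 1

Let $s_k=\sum_{i=1}^k\xi_i$, with $s_k=0$ for $k\le0$. Rearranging the sums gives
$$I^n_t-R^n_t=\sum_jc_jM_{N_t-j},\qquad X^n_t=\sum_jc_js_{N_t-j}+P_{N_t},\tag{7}$$
where $P_k=\sum_{i\ge0}(c_{i+1}+\dots+c_{i+k})\xi_{-i}$.

**Step 1: the term $P$ vanishes.** We use association, following [LR]. Put $k_n=\lceil Km\rceil$ and $b_i=c_{i+1}+\dots+c_{i+k_n}\le1$. By dominated convergence,
$$\lambda_n:=\frac1m\sum_ib_i^\alpha\le\frac1m\sum_j(j\wedge k_n)c_j^{\alpha\wedge1}\to0 .$$
Discard the terms with $b_i=0$, replace $\xi_{-i}$ by $\xi_{-i}\mathbf 1_{b_i|\xi_{-i}|\le1}$, and centre. By (5), the truncation has an effect with probability at most $C\lambda_n$. The centring changes each $P_k$, $k\le k_n$, by at most $C\lambda_n$. The resulting process $\tilde P$ satisfies $\mathbb E|\tilde P_{k_n}|^2\le C\lambda_n$.

In each coordinate, the increments of $\tilde P$ are nonnegative linear combinations of independent variables, so they are associated. For centred, square-integrable associated variables with partial sums $T_k$, the Newman–Wright inequality [NW] gives $\mathbb E\max_{k\le l}T_k^2\le2\mathbb ET_l^2$. Hence $\max_{k\le N_T}|P_k|\to0$ in probability.

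**Step 2: convergence.** Let $w_k=(s_k,M_k)$. We have
$$\max_{k\le N_T}\Big|\sum_j(c_j-c^r_j)w_{k-j}\Big|\le2\bar c_r\max_{k\le N_T}|w_k| ,$$
which is negligible by Lemma 1. Apply Lemma 3 with $\lambda_{i,j}=c^r_j$, and use (7) and Step 1. It follows that the $M_1$ distance between $(X^n,I^n-R^n)$ and $(S^n,M^n)$ tends to zero in probability.

In particular, (H) holds with $S^n$ in place of $X^n$. Since $S^n$ is $J_1$-tight, it holds in $M_1\times J_1$. Now (S) and Lemma 4, with $\Xi^n=H^n$, prove the first assertion. Sufficiency of $\|R^n\|_T\to0$ follows.

**Step 3: necessity.** Assume (C). The triples $\big(H^n,(X^n,I^n),(X^n,I^n-R^n)\big)$ are tight. The integral $I$ is a measurable function of $(H,X)$, so every limit point has the form $(H,(X,I),(X,I))$. By Skorokhod's representation we may assume almost sure convergence.

Let $t_n\to t$. Convergence in $M_1$ implies convergence of completed graphs. So all limit points of $(X^n,I^n)_{t_n}$ and of $(X^n,I^n-R^n)_{t_n}$ lie on the segment from $(X,I)_{t-}$ to $(X,I)_t$. Since $\Delta I_t=H_{t-}\Delta X_t$, a point of this segment is determined by its first component. The two sequences have the same first component, so $R^n_{t_n}\to0$. Hence $R^n\to0$ locally uniformly. ∎

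## 5. Proof of Theorem 2

Let $I^{n,r}_t=\sum_{k=1}^{N_t}h_k\sum_jc^r_j\xi_{k-j}$, so that $I^{n,0}=M^n$. Under (BN) we use the Beveridge–Nelson decomposition, as in [PS, SW1]. Put
$$V^r_k=\sum_{j\ge r}\bar c_j\xi_{k-j}.$$
These variables have tail constant $\kappa_r=C\sum_{j\ge r}\bar c_j^{\,\alpha}$, which tends to $0$. So $\max_{0\le k\le N_T}|V^r_k|$ is negligible.

We have $\zeta_k-\sum_jc^r_j\xi_{k-j}=V^r_{k-1}-V^r_k$. Summation by parts gives, for $N_t\ge1$,
$$I^n_t-I^{n,r}_t=h_1V^r_0-h_{N_t}V^r_{N_t}+\sum_{k=1}^{N_t-1}(h_{k+1}-h_k)V^r_k.\tag{8}$$

**Lemma 5.** *Assume (BN) and $\|H^n\|_T=O_P(1)$. Assume either that $(H^n)$ is regular and satisfies the conditions of Theorem 2(a), or that $0<\alpha\le2$ and (1) holds for some $p<\alpha'$. Then:*

1. *$\|I^n-I^{n,r}\|_T$ is negligible as $r\to\infty$.*
2. *For each $j$, the sum $\sum_{i=1}^{N_T-j}|h_{i+j}-h_i||\xi_i|\mathbf 1_{|\xi_i|\le\varepsilon}$ is negligible as $\varepsilon\to0$.*
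3. *In the second case, $\|I^n\|_T=O_P(1)$.*

*Proof.* Let $U^r_k$ be independent of the clock, with a tail constant not depending on $r$. Suppose that $U^*=\max_{1\le k\le N_T}|U^r_k|$ is negligible. We claim that $\sum_{k<N_T}D_k|U^r_k|$ is negligible.

On $\{U^*\le1\}$, for any $\delta>0$,
$$\sum_{k<N_T}D_k|U^r_k|\le\sum_{k<N_T}(D_k\wedge\delta)(|U^r_k|\wedge1)+2\|H^n\|_T\,U^*\,\#\{k<N_T:D_k>\delta\}.$$
For fixed $\delta$ the count is $O_P(1)$, so the last term is negligible. It remains to make the first sum on the right small by the choice of $\delta$, uniformly in $r$.

*Lipschitz case.* Restrict to the event that the Lipschitz constant is at most $L\ell_n$. Then $D_k\le L\ell_nW_{k+1}/n$. By independence and (6), the sum is dominated by a variable with mean at most
$$CKm\mu_n\,\mathbb E\big[(L\ell_nW_1/n)\wedge\delta\big]\le CKL^\beta\delta^{1-\beta}.$$
For CTRWs this follows by integrating $\mathbb P(W_1>x)\le Cx^{-\beta}$, and the bound tends to $0$ with $\delta$. For MAs the bound is immediate, and $L$ may be taken arbitrarily small.

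*Case (1).* Choose $p_1\in(p\vee1,\alpha')$, with conjugate exponent $q>\alpha$. By Hölder's inequality and (6), the sum is at most
$$\delta^{1-p/p_1}\Big(\sum D_k^p\Big)^{1/p_1}\Big(\sum(|U^r_k|\wedge1)^q\Big)^{1/q}=\delta^{1-p/p_1}O_P(1).$$

This proves the claim. Taking $U^r=V^r$ in (8) gives part 1. For part 2, use $|h_{i+j}-h_i|\le\sum_{l<j}D_{i+l}$ and take $U^r_k=\xi_{k-l}\mathbf 1_{|\xi_{k-l}|\le1/r}$. Part 3 follows from (8) with $r=0$, Lemma 1, and Hölder's inequality with exponents $p_1,q$. ∎

**Proof of (a) and (b).** Let $R^{n,r}_t=I^{n,r}_t-\sum_jc^r_jM_{N_t-j}$. By (7) and Lemma 5(1), $\|R^n-R^{n,r}\|_T$ is negligible. By Theorem 1 it suffices to show that $\|R^{n,r}\|_T\to0$ in probability for fixed $r$. We have
$$\|R^{n,r}\|_T\le\sum_{j=1}^rc^r_j\sum_{i=1}^{N_T-j}|(h_{i+j}-h_i)\xi_i|+\|H^n\|_T\sum_{-r<i\le0}|\xi_i| .$$
The last term vanishes, and Lemma 5(2) handles the indices that are not large. It remains to show that $(h_{i+j}-h_i)\xi_i=o_P(1)$ uniformly over large $i$, whenever $j\ge1$ and $c^r_j>0$.

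In case (a), Lemma 2 gives $|h_{i+j}-h_i|=O_P(\ell_n/n)=o_P(1)$.

In case (b), choose $l\ge j$ with $c_l>0$. Suppose that $|(h_{i+j}-h_i)^{ab}|>\gamma$ and $|\xi_i^b|>\gamma$ for some large $i$ and some entry $(a,b)$. By Lemma 2, outside an event of vanishing probability, $X^{n,b}$ jumps by more than $c_l\gamma/2$ at $\tau_{i+l}\le T$. Take $s$ just before $\tau_i$ and $t$ just before $\tau_{i+j}$. For $u$ equal to, or just before, $\tau_{i+l}$ we get
$$|H^{n,ab}_s-H^{n,ab}_t|>\gamma,\qquad|X^{n,b}_t-X^{n,b}_u|>c_l\gamma/4,\qquad u-s=o_P(1).$$
By (AVCI) this has vanishing probability. Both factors of $(h_{i+j}-h_i)\xi_i$ are uniformly $O_P(1)$ and $\gamma$ is arbitrary, so the claim follows. ∎

**Proof of (c).** As $\alpha>1$, Lemma 1 has the following consequence.

**(U)** *For fixed $K$, the maxima of the partial sums of $\sum g_i\xi_i$ over at most $Km$ consecutive indices, with $g_i$ predictable and $|g_i|\le1$, form a uniformly integrable family.*

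Put $\pi_k=\sum_{j>\rho_n}c_j\xi_{k-j}$. Then
$$R^n_t=\sum_{j=1}^{\rho_n}c_j\sum_{k=1}^{N_t}(h_k-h_{k-j})\xi_{k-j}+\sum_{k=1}^{N_t}h_k\pi_k-\sum_{j>\rho_n}c_jM_{N_t-j}.$$

*Third term.* By (2), $c_j\mathbf 1_{j>\rho_n}\to0$ for each $j$. Hence $\bar c_{\rho_n}\to0$, and this term vanishes uniformly on $[0,T]$.

*First term.* For $j\le\rho_n$ the coefficient $h_k-h_{k-j}$ is $\mathcal F_{k-j-1}$-measurable. For fixed $j$, regularity gives $m^{-1}\sum_{k\le N_T}|h_k-h_{k-j}|^\alpha\to0$ in probability. So each inner sum tends to $0$ uniformly in probability, by Lemma 1.

Restrict to $\{\|H^n\|_T\le K,\ N_T\le Km\}$, where we may replace $h_k$ by $h_k\mathbf 1_{|h_k|\le K}$. By (U), the suprema of the inner sums on this event are bounded in $L^1$ uniformly in $j\le\rho_n$, and each tends to $0$ in $L^1$. Conclude by dominated convergence in $j$.

*Second term.* The tail constant of $\pi_k$ and (2) give $m\mathbb E|\pi_1|=O(1)$, so $\sum_{k=1}^{N_T}|\pi_k|=O_P(1)$. By (U), $\max_{l\le N_T}|\sum_{k=1}^l\pi_k|=O_P(\bar c_{\rho_n})=o_P(1)$. By regularity, $(h_k)_{1\le k\le N_T}$ is within $\varepsilon$ of a bounded sequence that changes value $O_P(1)$ times. So the second term is uniformly at most $\varepsilon\sum_{k=1}^{N_T}|\pi_k|+o_P(1)$. Let $\varepsilon\to0$ and apply Theorem 1. ∎

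## 6. Proof of Theorem 3

The examples for (a) and (b) are functionals of $(X^n,N)$. We may therefore relabel the innovations and assume $0<c_0<1$. We use two choices of a nondecreasing function $\phi$ and a scale $\nu_n$:

* **(A)** $\phi(x)=\tanh(m^{1/\alpha}x)$ and $\nu_n=\mu_n$, for $1\le\alpha\le2$.
* **(B)** $\phi(x)=\operatorname{sgn}(x)(|x|\wedge1)^{\alpha-1}$ and $\nu_n=m^{-1}\log m$, for $1<\alpha<2$.

**Lemma 6.** *Let $0<\varepsilon=\varepsilon_n\to0$. Let $p_k\in[0,1]$ be functions of the clock that vanish outside $1\le k\le N_1$. Suppose that $\liminf_n\mathbb P(\varepsilon\nu_n\sum p_k>c)>0$ for some $c>0$. Put*
$$Q_j=\varepsilon\sum_kp_k\phi(\zeta_k)\xi_{k-j}.$$
*Then $Q_j\ge-o_P(1)$ for each $j\ge0$, and $\liminf_n\mathbb P(Q_0>c')>0$ for some $c'>0$.*

*Proof.* Let $\xi'$ be $\xi$ clipped to $[-1,1]$. By (5), $|\mathbb E\xi'|+\mathbb E\xi'^2\le C/m$. Replacing the factor $\xi_{k-j}$ by $\xi'_{k-j}$ changes $Q_j$ by $O_P(\varepsilon)$.

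Subtract from $\phi(\zeta_k)\xi'_{k-j}$ its conditional mean given $\mathcal F_{k-j-1}$. Given the clock, these differences have variance at most $C/m$ and are uncorrelated at lags greater than $j$. So they contribute $O_P(\varepsilon)$ to $Q_j$. Using $|\mathbb E\xi'|\le C/m$, we get
$$Q_j=\varepsilon\sum_kp_k\Gamma_{k,j}+o_P(1),\qquad\Gamma_{k,j}=\operatorname{Cov}\big(\phi(\zeta_k),\xi'_{k-j}\mid\mathcal F_{k-j-1}\big).$$
Both arguments of the covariance are nondecreasing in $\xi_{k-j}$, and the later innovations are independent of it. Hence $\Gamma_{k,j}\ge0$.

Let $x_k=\zeta_k-c_0\xi_k$. Let $\xi=m^{-1/\alpha}\theta$ and $\tilde\xi=m^{-1/\alpha}\tilde\theta$ be independent copies of $\xi_k$. Then
$$\Gamma_{k,0}=\tfrac12\mathbb E\big[(\phi(c_0\xi+x)-\phi(c_0\tilde\xi+x))(\xi'-\tilde\xi')\big]\Big|_{x=x_k},$$
and the integrand is nonnegative. Fix $B$ large and let $G_k=\{|x_k|\le Bm^{-1/\alpha}\}$, so that $\mathbb P(G_k)\ge\frac34$.

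We claim that $\Gamma_{k,0}\ge c\nu_n$ on $G_k$. Restrict the expectation to $|\tilde\theta|\le B$ and to the range of $\theta$ given below. Recall that $\mathbb P(|\theta|>x)\sim cx^{-\alpha}$ when $\alpha<2$.

* In (A) with $\alpha>1$, take $|\theta|\le B$ and $|\theta-\tilde\theta|\ge1/B$. This event has positive probability, and on it the integrand is at least $cm^{-1/\alpha}$.
* In (A) with $\alpha=1$, take $2B\le|\theta|\le m$. The integrand is at least $c|\theta|/m$, so the expectation is at least $cm^{-1}\log m$.
* In (B), take $8B/c_0\le|\theta|\le m^{1/\alpha}$. Then $|c_0\xi+x|\ge c_0|\xi|/2$ and $|c_0\tilde\xi+x|\le c_0|\xi|/4$. The integrand is at least $c|\theta|^\alpha/m$, so the expectation is at least $cm^{-1}\log m$.

This proves the claim. Given the clock, Markov's inequality shows that $\sum p_k\mathbf 1_{G_k}\ge\frac12\sum p_k$ with probability at least $\frac12$. The lemma follows. ∎

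Whenever we pass to a subsequence below, we set $H^n=0$ for the other $n$.

**Proof of (a).** Along a subsequence, either $L_n/\ell_n\to\infty$ (CTRW; put $\gamma=1$) or $L_n/\ell_n\ge2\gamma>0$ (MA). Since $\ell_n=o(n)$, we can let $\varepsilon\to0$ so slowly that
$$\lambda:=\gamma\ell_n\varepsilon^{-1/\beta}=o(n),\qquad2\varepsilon\lambda\le L_n .$$
With $\phi$ as in (A), let $H^n$ be continuous, zero on $[0,\tau_1]$, and afterwards satisfy
$$\frac{d}{dt}H^n_t=\lambda\big(\varepsilon\phi(\zeta_{N_t})-H^n_t\big).$$
Then $|H^n|\le\varepsilon$ and $H^n$ is $L_n$-Lipschitz. For $1\le k<N_1$,
$$h_{k+1}-h_k=p_k(\varepsilon\phi(\zeta_k)-h_k),\qquad p_k=1-e^{-\lambda W_{k+1}/n}.$$
Set $p_k=0$ for other $k$.

The mean $\bar p=\mathbb E(1-e^{-\lambda W_1/n})$ satisfies $\bar p\asymp(\lambda/n)^\beta\to0$. Hence $\varepsilon\mu_nm\bar p\asymp1$ and $m\bar p\to\infty$. By Chebyshev's inequality and $N_1/m\Rightarrow E_1>0$, the hypothesis of Lemma 6 holds.

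For fixed $j$,
$$\sum_{k=1}^{N_1-1}(h_{k+1}-h_k)\xi_{k-j}=Q_j-\sum_kp_kh_{k-j}\xi_{k-j}-\sum_kp_k(h_k-h_{k-j})\xi_{k-j}.$$
The first sum on the right is $O_P(\varepsilon)$ by Lemma 1. In the second, clip $\xi_{k-j}$ at a cost of $O_P(\varepsilon)$, and use $|h_k-h_{k-j}|\le2\varepsilon(p_{k-1}+\dots+p_{k-j})$. By independence of the waiting times and (6), what remains is $O_P(\varepsilon m\bar p^2\mu_n)=o_P(1)$.

Next, $D_k\le2\varepsilon p_k$. By (6), the sum $\sum_{k<N_1}D_k(|V^r_k|\wedge1)$, restricted to $\{N_1\le Km\}$, has mean at most $CK\kappa_r^{1/\alpha}$ for large $n$. So $\sum_{k<N_1}D_k|V^r_k|$ is negligible.

Now use (8) with $r=0$ and split $V^0_k=\sum_{j<r}\bar c_j\xi_{k-j}+V^r_k$. The boundary terms and $M^n_1$ are $O_P(\varepsilon)$. Therefore
$$I^n_1=\sum_{j<r}\bar c_jQ_j+\text{a negligible term}.$$
Since $\bar c_0>0$, Lemma 6 shows that $I^n_1$ does not tend to $0$ in probability. ∎

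**Proof of (b).** Choose $l\ge1$ with $c_l>0$. We specify $h_k$, with $h_k=0$ for $k\le l$, and set $H^n_t=h_{N_t+1}$.

If $\alpha=2$, put $h_{k+l}=\zeta_k$. Finite variance gives $\|H^n\|_T\to0$ in probability and $\sum_{k<N_T}D_k^2=O_P(1)$. By the ergodic theorem,
$$I^n_1\Rightarrow E_1\,\mathbb E[\theta_0^2]\sum_jc_jc_{j+l}>0 .$$

If $1<\alpha<2$, put $h_{k+l}=\varepsilon\phi(\zeta_k)$, with $\phi$ as in (B) and $\varepsilon=1/\log m$. By (6),
$$\sum_{k<N_T}D_k^{\alpha'}\le C\varepsilon^{\alpha'}\sum_{k=1}^{N_T}(|\zeta_k|\wedge1)^\alpha=O_P(\varepsilon^{\alpha'}\log m)=o_P(1).$$
Also by (6), $(\log m)^{-1}\sum_{k=1}^{N_1}|V^r_k|^\alpha$ is negligible. Hölder's inequality in (8) then shows that $I^n_1-I^{n,r}_1$ is negligible.

Take $p_k=\mathbf 1_{1\le k\le N_1-l}$, which satisfies the hypothesis of Lemma 6. The lags $j<l$ contribute $O_P(\varepsilon)$ to $I^{n,r}_1$, by Lemma 1. So for $r>l$,
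$$I^{n,r}_1=\sum_{j=l}^rc^r_jQ_{j-l}+o_P(1)\ge c_lQ_0-o_P(1).$$
Lemma 6 finishes the proof. ∎

**Proof of (c).** Here we do not relabel the innovations. Let $v_n=(\sum_{j>\rho_n}c_j^\alpha)^{1/\alpha}$. Along a subsequence, $\varepsilon:=(m^{1-1/\alpha}v_n)^{-1}\to0$. With $\pi_k$ as in Section 5, put $h_k=\varepsilon\operatorname{sgn}\pi_k$ and $H^n_t=h_{N_t+1}$. By (U), the lags $j\le\rho_n$ together contribute $O_P(\varepsilon)$. Hence
$$I^n_1=\frac1m\sum_{k=1}^{N_1}|U_k|+o_P(1),\qquad U_k=v_n^{-1}\sum_{j>\rho_n}c_j\theta_{k-j}.$$

The attraction assumption gives $|\mathbb Ee^{iu\theta_0}|\le e^{-c|u|^\alpha}$ for $|u|\le u_0$, for some $u_0>0$. Thus $|\mathbb Ee^{iu_0U_k}|\le e^{-cu_0^\alpha}<1$. It follows that $\mathbb P(|U_k|>\delta)\ge\delta$ for some $\delta>0$ independent of $n$.

Given the clock, with probability at least $\delta/2$, at least $\delta N_1/2$ of the $|U_k|$ exceed $\delta$. As $N_1/m\Rightarrow E_1>0$, the claim follows. ∎

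## 7. Proof of Theorem 4

Write $y_k=Y^n_{\tau_k-}$ and $e_k=|\zeta_k|+m^{-1}+\tau_{k+1}-\tau_k$. Since $\eta>\alpha-1$, we can choose $p$ with $(\alpha\vee1)/\eta<p<\alpha'$. By (6), linear growth and Gronwall's inequality between ticks,
$$\sum_{k<N_T}e_k^{\eta p}=O_P(1),\qquad|y_{k+1}-y_k|\le C_T(1+|y_k|)e_k\quad(1\le k<N_T).\tag{9}$$

**Step 1: an a priori bound.** Let $F(y)=\frac12\log(1+|y|^2)$ and $G=(\nabla F)^\top\sigma$. The function $G$ is bounded. Moreover,
$$|y'-y|\le(1+|y|)e\quad\text{implies}\quad|G(y')-G(y)|\le Ce^\eta .$$
For $e\le\frac12$ this follows from (3) and $|\nabla^2F(y)|\le C(1+|y|)^{-2}$. For $e>\frac12$ it follows from boundedness. By (9), the integrand $G(Y^n)$ therefore satisfies (1).

The inequality $\log(1+u)\le u$ gives
$$F(y+v)\le F(y)+\nabla F(y)\cdot v+\frac{|v|^2}{2(1+|y|^2)}.$$
Apply this at the ticks, and use $\nabla F\cdot b\le C$ between them. This yields
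$$F(Y^n_t)\le F(Y_0)+C\Big(t+E^n_t+\sum_{k=1}^{N_t}|\zeta_k|^2\Big)+\int_0^tG(Y^n_{s-})\,dX^n_s .$$
By (6) and Lemma 5(3), the right side is $O_P(1)$ uniformly on $[0,T]$. Hence $\|Y^n\|_T=O_P(1)$.

From now on let $H^n=\sigma(Y^n)$. By (3) and (9) it satisfies (1), so Lemma 5 applies to it.

**Step 2: collapsing each cluster to one jump.** Let $A^n$ be the sum of the two drift integrals, so that $Y^n=Y_0+A^n+I^n$. Define
$$\hat Y^n=Y_0+A^n+M^n+\Sigma^n,\qquad\Sigma^n_t=\sum_{i=1}^{N_t}\Psi(y_i,\xi_i).$$
Linear growth gives $1+|\Phi_j(y,z)|\le(1+|y|)e^{C|z|}$. So on bounded sets, uniformly in $j$,
$$|\sigma(\Phi_j(y,z))-\sigma(y)|\le C|z|^\eta,\qquad|\Psi(y,z)|\le C|z|^{1+\eta}.\tag{10}$$
The series defining $\Psi$ converges locally uniformly, so $\Psi$ is continuous.

Put $\sigma_{i,j}=\sigma(\Phi_j(y_i,\xi_i))$. With sums over $i\ge1$ and $0\le j\le r$, let
$$U^{n,r}_t=\sum_{i+j\le N_t}c^r_j\sigma_{i,j}\xi_i,\qquad\hat U^{n,r}_t=\sum_{i\le N_t}\sum_jc^r_j\sigma_{i,j}\xi_i .$$
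For fixed $r$,
$$\|I^{n,r}-U^{n,r}\|_T\le\sum_{j\le r}\sum_{i=1}^{N_T-j}|h_{i+j}-\sigma_{i,j}||\xi_i|+o_P(1).$$
The terms with $|\xi_i|\le\varepsilon$ are negligible as $\varepsilon\to0$. This follows from Lemma 5(2), (10), and (6) with $q=1+\eta>\alpha$.

For large $i$, Lemma 2 gives
$$y_{i+j+1}=y_{i+j}+c_j\sigma(y_{i+j})\xi_i+o_P(1)\qquad(0\le j<r).$$
By induction, $y_{i+j}=\Phi_j(y_i,\xi_i)+o_P(1)$ for $j\le r$, so these terms vanish too. Thus $\|I^{n,r}-U^{n,r}\|_T\to0$ in probability.

By (10), we also have $\|\hat U^{n,r}-M^n-\Sigma^n\|_T\le\bar c_rO_P(1)$. Together with Lemma 5(1), this shows that
$$\varrho^{n,r}:=\|I^n-U^{n,r}\|_T+\|\hat U^{n,r}-M^n-\Sigma^n\|_T\quad\text{is negligible}.\tag{11}$$
In particular, for some $B_n=O_P(1)$,
$$|Y^n_t-\hat Y^n_t|\le B_n\sum_{0\le j<r}|\xi_{N_t-j}|+\varrho^{n,r}\qquad(t\le T).$$
This bound has three consequences.

* **(i)** $Y^n_t-\hat Y^n_t\to0$ in probability for each $t$, because $N_t$ is independent of the innovations.
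* **(ii)** $y_i-\hat Y^n_{\tau_i-}=o_P(1)$ uniformly over large $i$, by Lemma 2.
* **(iii)** $Y^n-\hat Y^n$ is regular. Indeed, it is constant between ticks, its supremum is $O_P(1)$, and its norm exceeds any fixed positive level on only $O_P(1)$ of the intervals between ticks.

**Step 3: tightness.** We verify Aldous's criterion [JS, Theorem VI.4.5] for $(E^n,S^n,A^n,M^n,\Sigma^n)$. Each component has supremum $O_P(1)$ on compact intervals. The increments of $A^n$ are at most $O_P(1)$ times those of $t+E^n_t$, whose limit is continuous.

For a stopping time $\tau\le T$, let $g_i=\mathbf 1_{\tau<\tau_i\le\tau+\delta}$. These variables are predictable, and
$$m^{-1}\sum_i g_i\le\sup_{t\le T}(E^n_{t+\delta}-E^n_t),$$
which is negligible as $\delta\to0$. Lemma 1 therefore controls the increments of $S^n$ and $M^n$ on $[\tau,\tau+\delta]$, uniformly in $\tau$.

By (10), the increments of $\Sigma^n$ on this interval are at most $O_P(1)\sum g_i(|\xi_i|\wedge1)^{1+\eta}$. Stop this last sum before $m^{-1}\sum g_i$ exceeds $\lambda$. By (6) its mean is then at most $C\lambda$, and $\lambda>0$ is arbitrary.

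So the vector is $J_1$-tight. By (iii), $Y^n$ is regular, and hence so is every continuous function of $Y^n$.

**Step 4: identification of the limit.** Along a subsequence, the vector of Step 3 converges in $J_1$ to some $(E,X,A,M,\Sigma)$. Jointly with it, $\hat Y^n\Rightarrow Y:=Y_0+A+M+\Sigma$.

Since $|\Delta\hat Y^n|\le O_P(1)(|\Delta S^n|+m^{-1})$, the process $Y$ jumps only when $X$ does. So it has no fixed discontinuities. Also $X^n_t-S^n_t=V^0_0-V^0_{N_t}\to0$ in probability. With (i), this gives convergence of all finite-dimensional distributions of $(E^n,X^n,Y^n)$.

Statement (S) gives the semimartingale property. Lemma 4 gives
$$A=\int b(Y)\,ds+\int a(Y)\,dE,\qquad M=\int\sigma(Y_-)\,dX .$$
By (ii) and the continuity of $\Psi$, the contribution of the large indices to $\Sigma^n_t$ is, uniformly in $t\le T$,
$$\sum_{s\le t}\Psi(\hat Y^n_{s-},\Delta S^n_s)\mathbf 1_{|\Delta S^n_s|>\varepsilon}+o_P(1).$$
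Almost surely $X$ has no jump of norm exactly $\varepsilon$. So this functional of the pair $(S^n,\hat Y^n)$ is $J_1$-continuous at the limit. By (10) and (6), the remaining part of $\Sigma^n$ is negligible as $\varepsilon\to0$. The corresponding part of the limit also vanishes, since $\sum_{s\le T}|\Delta X_s|^{1+\eta}<\infty$. Hence $\Sigma_t=\sum_{s\le t}\Psi(Y_{s-},\Delta X_s)$, which proves (4).

**Step 5: $M_1$ convergence.** Suppose $\sigma=f\sigma_0$ with $f\ge0$. For each $i$, the vectors $c^r_j\sigma_{i,j}\xi_i$, $0\le j\le r$, are nonnegative multiples of $\sigma_0\xi_i$. So Lemma 3 applies to $\hat U^{n,r}$ and $U^{n,r}$. By (11), the $M_1$ distance between $I^n$ and $M^n+\Sigma^n$ tends to $0$ in probability.

Addition is $M_1$-continuous when one of the limits is continuous, as $A$ is. Hence $Y^n\Rightarrow Y$ in $M_1$. Finally, under uniqueness in law all subsequential limits coincide, so the whole sequence converges. ∎
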